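\documentclass[10pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\cf{{\mathrm{cf}\,}}
\def\Col{{\mathrm{Col}}}
\def\rest{{\upharpoonright}}
\def\cc{{\mathfrak{c}}}
\def\NN{{\mathbf{N}}}

\begin{document}

\title{How large can the $G_\delta$-tightness of a Fr\'echet space be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in $\mathsf{ZFC}$ a Fr\'echet space $X$ whose $G_\delta$-modification has tightness $t(X_\delta)>\omega_1$. If there is no weakly Mahlo cardinal below $\cc$, in particular under $\mathsf{CH}$ or $\mathsf{PFA}$, we show that the supremum of $t(X_\delta)$ over Fr\'echet spaces is the least $\omega_1$-strongly compact cardinal, and that there is no bound if no such cardinal exists. On the other hand, it is consistent relative to a strongly compact cardinal that $t(X_\delta)\le\cc$ for every sequential space. These results answer a question of Usuba. We also show, from the same large cardinal, the consistency of $t(X_\delta)\le\omega_1$ for all Fr\'echet $\alpha_2$-spaces.
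\end{abstract}

\maketitle

\section{Introduction}
The $G_\delta$-modification $X_\delta$ of a space $X$ has the same points as $X$, and its open sets are the unions of $G_\delta$ subsets of $X$. We write $\overline{A}^\delta$ for closure in $X_\delta$. Thus the tightness $t(X_\delta)$ is the least infinite $\kappa$ such that every point of a set $\overline{A}^\delta$ lies in $\overline{B}^\delta$ for some $B\subseteq A$ of size at most $\kappa$. All spaces in this paper are Hausdorff.

Bella and Spadaro \cite{BS} asked whether $t(X_\delta)$ is bounded by $2^{t(X)}$. For countably tight spaces, and for the smaller class of Fr\'echet spaces, the following has been proved since.
\begin{enumerate}
\item Dow et al.\ \cite{DJSSW} obtained a Fr\'echet space with $t(X_\delta)=\kappa$ from a nonreflecting stationary set of $\omega$-limits in $\kappa$.
\item Usuba \cite{U} constructed in $\mathsf{ZFC}$ a countably tight space with $t(X_\delta)>\cc$. He also proved that if there is no weakly Mahlo cardinal below $\cc$, then the supremum of $t(X_\delta)$ over countably tight spaces is the least $\omega_1$-strongly compact cardinal.
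\item Chen-Mertens and Szeptycki \cite{CS} proved that the $P$-ideal dichotomy, and hence $\mathsf{PFA}$, gives $t(X_\delta)\le\omega_1$ for Fr\'echet $\alpha_1$-spaces. They constructed a Fr\'echet $\alpha_1$-space with $t(X_\delta)=\kappa$ from $\Box(\kappa)$, and a Fr\'echet space with $t(X_\delta)=\omega_2$ from $\mathsf{MA}(\omega_1)$ and $2^{\omega_1}=\omega_2$. (See \cite{LR} for related work on subadditive colorings.)
\end{enumerate}
Each of these Fr\'echet examples with $t(X_\delta)>\omega_1$ needs an additional axiom. Usuba asked whether his theorems hold for Fr\'echet spaces, and in particular whether $\mathsf{ZFC}$ provides a Fr\'echet space with $t(X_\delta)>\cc$.

We show that his second theorem does hold for Fr\'echet spaces, under exactly the same hypothesis (Corollary \ref{cor:exact}). This determines the effect of $\mathsf{PFA}$ and $\mathsf{MM}$ when the $\alpha_1$ property is dropped: the optimal bound jumps from $\omega_1$ to the least $\omega_1$-strongly compact cardinal. With no hypothesis at all, the construction gives Fr\'echet spaces with $t(X_\delta)\ge\kappa$ for every regular $\kappa$ up to the first weakly Mahlo cardinal (Corollary \ref{cor:zfc}). So the bound $\omega_1$ of \cite{CS} does not extend to all Fr\'echet spaces in any model.

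Usuba's first theorem, however, does not transfer. After adding $\kappa$ random reals for a strongly compact $\kappa$, every sequential space satisfies $t(X_\delta)\le\cc$ (Theorem \ref{thm:random}). Hence, relative to a strongly compact cardinal, the existence of a Fr\'echet space with $t(X_\delta)>\cc$ is independent of $\mathsf{ZFC}$, and the assumption on the continuum in Corollary \ref{cor:exact} cannot be omitted.

In the last section we show that the bound $\omega_1$ consistently extends from Fr\'echet $\alpha_1$-spaces to Fr\'echet $\alpha_2$-spaces.

\section{Fr\'echet spaces having large $G_\delta$-tightness}

Recall that $X$ is Fr\'echet if every point in the closure of a set $A$ is the limit of a sequence from $A$. Filters are always proper. An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter extends to a countably complete ultrafilter.

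\begin{fact}[\cite{BM1,BM2,U}]\label{fact:compact}
Let $\kappa$ be the least $\omega_1$-strongly compact cardinal.
\begin{enumerate}
\item $\kappa$ is a limit cardinal, and there is a measurable cardinal $\le\kappa$.
\item $t(X_\delta)\le\kappa$ for every countably tight space $X$.
\end{enumerate}
\end{fact}

Call a regular uncountable cardinal $\theta$ \emph{diagonally reflecting} if, for every sequence $\langle S_a:a<\theta\rangle$ of stationary subsets of $\theta$, there are stationarily many limit ordinals $\nu<\theta$ such that each $S_a$ with $a<\nu$ meets every club subset of $\nu$.

There is a weakly Mahlo cardinal below any such $\theta$. To see this, let $S_a=\{\alpha<\theta:\cf\alpha=a\}$ for infinite regular $a$, and $S_a=\theta$ otherwise. A singular limit ordinal $\nu$ has a club disjoint from $S_{\cf\nu}$, so the ordinals $\nu$ given by the definition are regular. Therefore the regular cardinals are stationary in $\theta$. If we now replace $S_0$ by the set of regular cardinals, every uncountable $\nu$ given by the definition is weakly Mahlo.

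\begin{theorem}\label{thm:main}
Let $\kappa$ be uncountable, and let $F$ be a $\kappa$-complete filter on a cardinal $\lambda$ which does not extend to a countably complete ultrafilter. Assume that no cardinal $\le\min(\lambda,\cc)$ is diagonally reflecting. Then there is a Fr\'echet space $X$ with exactly one non-isolated point such that $t(X_\delta)\ge\kappa$.
\end{theorem}

Usuba's construction also starts from a filter of this kind. His space consists of the continuous real functions on a compact space of ultrafilters, and is not Fr\'echet. To obtain convergent sequences we use the next theorem, which is proved in Section \ref{sec:pf}. A sequence of sets $\langle B^n:n<\omega\rangle$ is \emph{point-finite} if no point belongs to $B^n$ for infinitely many $n$.

\begin{theorem}\label{thm:pf}
Let $F$ be a countably complete filter on $\lambda$ which does not extend to a countably complete ultrafilter, and assume that no cardinal $\le\min(\lambda,\cc)$ is diagonally reflecting. Let $P_k\subseteq\mathcal{P}(\lambda)$, $k<\omega$, be families such that
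\begin{itemize}
\item whenever $B_0\subseteq B_1\subseteq\cdots$ and $\bigcup_k B_k\in F$, there is $k$ with $B_k\in P_k$.
\end{itemize}
Then for some $k$ there is a point-finite sequence of members of $P_k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ be the set of all $g:\lambda\to\omega+1$ such that $\{y:g(y)<\omega\}\in F$. Say that a sequence $\langle g_n:n<\omega\rangle$ in $D$ \emph{escapes} if $g_n(y)$ converges to $\omega$ in the ordinal space $\omega+1$ for every $y<\lambda$. Let $X=D\cup\{\infty\}$, where the points of $D$ are isolated, and a set containing $\infty$ is open if every escaping sequence is eventually in it.

Subsequences of escaping sequences escape. So a subset of $D$ is closed exactly when it contains no escaping sequence, and it follows that $X$ is Fr\'echet. Constant sequences do not escape, so $X$ is Hausdorff. For $A\subseteq D$, we have $\infty\notin\overline{A}^\delta$ exactly when $A$ is a countable union of closed sets. The theorem now follows from two claims.

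\begin{claim}
If $A\subseteq D$ and $|A|<\kappa$, then $\infty\notin\overline{A}^\delta$.
\end{claim}
By $\kappa$-completeness there is $y<\lambda$ at which all members of $A$ are finite. The sets $\{g\in A:g(y)=m\}$, $m<\omega$, are closed and cover $A$.

\begin{claim}
$\infty\in\overline{D}^\delta$.
\end{claim}
Suppose that $D=\bigcup_{k<\omega}D_k$ with each $D_k$ closed. Let $P_k$ consist of those $B\subseteq\lambda$ such that for every $m<\omega$ there is $g\in D_k$ with $\{y:g(y)\le m\}\subseteq B$.

We check the hypothesis of Theorem \ref{thm:pf}. Suppose that $\langle B_k:k<\omega\rangle$ increases to a set in $F$ and $B_k\notin P_k$ for all $k$. Choose $m_0<m_1<\cdots$ so that no $g\in D_k$ satisfies $\{y:g(y)\le m_k\}\subseteq B_k$. Put $g(y)=m_k$ if $k$ is least with $y\in B_k$, and $g(y)=\omega$ if there is no such $k$. Then $g\in D$ and $\{y:g(y)\le m_k\}=B_k$ for every $k$. So $g$ belongs to no $D_k$, which is absurd.

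Hence there are $k$ and a point-finite sequence $\langle B^n:n<\omega\rangle$ in $P_k$. Pick $g_n\in D_k$ with $\{y:g_n(y)\le n\}\subseteq B^n$. For each $y$ we have $g_n(y)>n$ for all large $n$. Thus $\langle g_n:n<\omega\rangle$ escapes, and $D_k$ is not closed, a contradiction.
\end{proof}

\begin{corollary}\label{cor:zfc}
If $\kappa$ is regular uncountable and there is no weakly Mahlo cardinal below $\kappa$, then some Fr\'echet space has $t(X_\delta)\ge\kappa$. In particular, $\mathsf{ZFC}$ proves that there is a Fr\'echet space with $t(X_\delta)>\aleph_\omega$.
\end{corollary}
\begin{proof}
No cardinal $\le\kappa$ is measurable or diagonally reflecting. So Theorem \ref{thm:main} applies to the filter of co-bounded subsets of $\lambda=\kappa$.
\end{proof}

\begin{corollary}\label{cor:exact}
Assume that there is no weakly Mahlo cardinal below $\cc$; for instance, assume $\mathsf{CH}$ or $\mathsf{PFA}$. Then for every uncountable $\kappa$ which is not $\omega_1$-strongly compact, some Fr\'echet space has $t(X_\delta)\ge\kappa$. Consequently there is a Fr\'echet space with $t(X_\delta)>\cc$, and
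$$\sup\{t(X_\delta):X\text{ is Fr\'echet}\}=\text{the least $\omega_1$-strongly compact cardinal},$$
where the left side is unbounded if there is no such cardinal.
\end{corollary}
\begin{proof}
No cardinal $\le\cc$ is diagonally reflecting, so Theorem \ref{thm:main} applies to any filter witnessing that $\kappa$ is not $\omega_1$-strongly compact. The rest follows from Fact \ref{fact:compact}. (Recall that $\mathsf{PFA}$ implies $\cc=\omega_2$.)
\end{proof}

\section{Point-finite sequences}\label{sec:pf}

This section proves Theorem \ref{thm:pf}. We attach an increasing sequence of subsets of $\lambda$ to each member of a class of systems of countable elementary submodels, which we call frames. We then reflect one frame to infinitely many interleaved copies.

The cardinal $\theta$ of Claim \ref{claim:crit} takes the place of the critical point of the generic embedding used in \cite{U}. Clause (C) below is in the spirit of Hajnal's Ulam matrices for inaccessible cardinals \cite{H}, and the closed game is of the kind familiar from the partition theorems of Rubin and Shelah \cite{RS}.

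\begin{proof}[Proof of Theorem \ref{thm:pf}]
Fix a sufficiently large regular $\chi$. By a \emph{model} we mean a countable $N\prec H(\chi)$ with $\lambda,F\in N$. Models are elements of $H(\chi)$, and a countable element of a model is a subset of it. Fix an enumeration of each model in type $\omega$, and let $N\rest k$ be the set of the first $k+1$ elements of $N$. For $y<\lambda$ put
$$N[y]=\{h(y):h\in N,\ h:\lambda\to\lambda\}.$$
Any ordinal below $\lambda$ which is definable in $H(\chi)$ from $y$ and parameters in $N$ belongs to $N[y]$.

Let $y<\lambda$ and let $\nu<\theta$ be ordinals. An \emph{obstruction} to $(y,\nu,\theta)$ in $N$ is an element $w\in N$ which is either an ordinal in $[\nu,\theta)$, or a function $w:\lambda\to\lambda$ with $w(y)\in\nu\setminus N$. We say that $N$ \emph{fits} $(y,\nu,\theta)$ if there is no obstruction in $N$, that is, if
$$N\cap[\nu,\theta)=\emptyset\qquad\text{and}\qquad N[y]\cap\nu\subseteq N.$$
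Obstructions persist downwards:
\begin{itemize}
\item[($*$)] If $K\subseteq N$ are models and $w\in K$ is an obstruction in $N$, then $w$ is an obstruction in $K$.
\end{itemize}

\begin{claim}\label{claim:crit}
Let $N$ be a model and $y\in\bigcap(F\cap N)$. There are a function $f:\lambda\to\lambda$ and a regular uncountable $\theta\le\lambda$, both in $N$, such that $\nu=f(y)<\theta$ and $N$ fits $(y,\nu,\theta)$. Moreover, $\nu$ belongs to every club subset of $\theta$ which lies in $N$.
\end{claim}
No principal ultrafilter extends $F$, so $F$ contains the complement of every singleton. Hence $y\in N[y]\setminus N$. Let $\nu=\min(N[y]\setminus N)$, choose $f\in N$ with $f(y)=\nu$, and let $\theta$ be the least ordinal in $N$ above $\nu$. Then $\omega\le\nu<\theta\le\lambda$ and $N$ fits $(y,\nu,\theta)$.

Suppose that $\cf\theta<\theta$. As $\cf\theta\in N$, we have $\cf\theta<\nu$. Take a cofinal map $e:\cf\theta\to\theta$ in $N$. The least $\xi$ with $e(\xi)\ge\nu$ lies in $N[y]\cap\nu\subseteq N$, so $e(\xi)\in N\cap[\nu,\theta)$, a contradiction. Thus $\theta$ is regular and uncountable.

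Let $E\in N$ be club in $\theta$, and let $\zeta=\sup(E\cap\nu)\in N[y]$. If $\zeta<\nu$, then $\zeta\in N$, and the least member of $E$ above $\zeta$ lies in $N\cap[\nu,\theta)$. So $\zeta=\nu$ and $\nu\in E$, proving the claim.

\medskip
A \emph{chain} is a sequence $\langle N_i:i<\omega\rangle$ of models with $N_i\in N_{i+1}$. Call $S$ \emph{relevant} if it is a stationary subset of a regular uncountable cardinal $\theta_S\le\lambda$. A \emph{frame} is a triple $\NN=(\langle N_i:i<\omega\rangle,\eta,N_\omega)$ such that:
\begin{itemize}
\item $\langle N_i:i<\omega\rangle$ is a chain;
\item $\eta$ is a function on the relevant sets in $N_0$, and $0<\eta(S)\in S$ for each such $S$;
\item $N_\omega$ is a model having the chain and $\eta$ as elements.
\end{itemize}

For a frame $\NN$ and $k<\omega$, let $B_k(\NN)$ be the set of all $y\in\bigcap(F\cap N_\omega)$ with the following property. There are a function $f:\lambda\to\lambda$ and an ordinal $\theta$, both in $N_0\rest k$, such that $\nu=f(y)<\theta$, the model $N_0$ fits $(y,\nu,\theta)$, and at least one of the following holds.
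\begin{itemize}
\item[(A)] For some $i\in\{1,\ldots,k\}\cup\{\omega\}$, every $N_l$ with $l<i$ fits $(y,\nu,\theta)$, and some member of $N_i\rest k$ is an obstruction to $(y,\nu,\theta)$ in $N_i$.
\item[(B)] Some $y'<\lambda$ in $N_1\rest k$ belongs to exactly the same members of $N_0\cap\mathcal{P}(\lambda)$ as $y$.
\item[(C)] Every $N_l$ with $l<\omega$ fits $(y,\nu,\theta)$, and there are a relevant $S\in N_0\rest k$ with $\theta_S=\theta$, a function $h\in N_0\rest k$ on $\lambda$, and an ordinal $\beta<\eta(S)$ in $N_\omega\rest k$, such that $h(y)$ is a cofinal subset of $\nu$ disjoint from the interval $(\beta,\eta(S)]$.
\end{itemize}

\begin{claim}\label{claim:cover}
The sets $B_k(\NN)$ increase with $k$, and their union is $\bigcap(F\cap N_\omega)$, which is in $F$.
\end{claim}
Monotonicity is clear. Let $y\in\bigcap(F\cap N_\omega)$, and apply Claim \ref{claim:crit} to $N_0$ to get $f,\theta,\nu$. If some $N_i$ with $i\le\omega$ fails to fit $(y,\nu,\theta)$, then (A) holds for the least such $i$ and all large $k$. So assume that all $N_i$, $i\le\omega$, fit.

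Suppose first that $\theta>\cc$. Since $\cc\in N_0$, we have $\cc<\nu$. As $N_0$ is a countable element of $N_1$, there is $e:\lambda\to\cc$ in $N_1$ such that two points have the same value exactly when they belong to the same members of $N_0\cap\mathcal{P}(\lambda)$. Now $e(y)\in N_1[y]\cap\nu\subseteq N_1$. By elementarity there is $y'\in N_1$ with $e(y')=e(y)$, so (B) holds for all large $k$.

Suppose next that $\theta\le\cc$. Then $\theta$ is not diagonally reflecting. So $N_0$ contains a sequence $\langle S_a:a<\theta\rangle$ of stationary subsets of $\theta$, a club $E\subseteq\theta$ of limit ordinals, and a map assigning to each $\gamma\in E$ an ordinal $a(\gamma)<\gamma$ and a club $C_\gamma\subseteq\gamma$ disjoint from $S_{a(\gamma)}$. By Claim \ref{claim:crit}, $\nu\in E$. Also $a(\nu)\in N_0[y]\cap\nu\subseteq N_0$, so $S=S_{a(\nu)}\in N_0$. Let $h(x)=C_{f(x)}$ if $f(x)\in E$, and $h(x)=\emptyset$ otherwise. Then $h\in N_0$ and $h(y)=C_\nu$.

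Since $\eta(S)\in N_\omega\cap\theta$, we have $\eta(S)<\nu$. Since $C_\nu$ is closed and $\eta(S)\notin C_\nu$, the ordinal $\beta=\sup(C_\nu\cap\eta(S))$ is below $\eta(S)$. Finally $\beta\in N_\omega[y]\cap\nu\subseteq N_\omega$. So (C) holds for all large $k$, and the claim is proved.

\medskip
We now choose the frame to be reflected. Fix a regular $\chi'$ much larger than $\chi$, and an $\in$-increasing sequence $\langle N_i':i<\omega\rangle$ of countable elementary submodels of $H(\chi')$ such that $N_0'$ contains $H(\chi)$, $\lambda$, $F$, $\langle P_k:k<\omega\rangle$ and the system of enumerations. For each relevant $S\in N_0'$, use stationarity to choose $M_S\prec H(\chi')$ with $\langle N_i':i<\omega\rangle\in M_S$ and
$$\eta^*(S):=M_S\cap\theta_S\in S.$$
There are only countably many such $S$, so we may arrange that $\eta^*$ is one-to-one. Let $N_\omega'\prec H(\chi')$ be countable and contain $\langle N_i':i<\omega\rangle$ and $\eta^*$. Put $N_i^*=N_i'\cap H(\chi)$ for $i\le\omega$. This defines a frame $\NN^*$.

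By Claim \ref{claim:cover} there is $k$ with $B_k(\NN^*)\in P_k$; it is fixed from now on. Put $W_0=N_0^*\rest k$. List the relevant members of $W_0$ as $S_0,\ldots,S_{p-1}$, in increasing order of their $\eta^*$-values, and put $\theta_j=\theta_{S_j}$. All these objects belong to $N_0'$. Call a frame $\NN$ \emph{good} if $N_0\rest k=W_0$ and $B_k(\NN)\in P_k$.

Write $\exists^\infty\eta_j$ for ``there are unboundedly many $\eta_j<\theta_j$'', and $\exists^\infty N_\omega$ for ``for every $x\in H(\chi)$ there is a model $N_\omega\ni x$''. A chain $\vec N$ is \emph{completable} if
\begin{equation}\tag{$\dagger$}
\exists V_0\,\exists^\infty\eta_0\,\cdots\,\exists V_{p-1}\,\exists^\infty\eta_{p-1}\ \exists\eta\ \exists W\ \exists^\infty N_\omega\ \ \varphi,
\end{equation}
where $\varphi$ says that $(\vec N,\eta,N_\omega)$ is a good frame, $N_\omega\rest k=W$, and $\eta(S_j)=\eta_j$ and $W\cap\eta_j=V_j$ for all $j<p$.

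\begin{claim}\label{claim:complete}
The chain $\langle N_i^*:i<\omega\rangle$ is completable.
\end{claim}
The formula $\varphi$ holds of $\eta=\eta^*$, $N_\omega=N^*_\omega$, $W=N_\omega^*\rest k$, $\eta_j=\eta^*(S_j)$ and $V_j=W\cap\eta_j$. We introduce the quantifiers of $(\dagger)$ from the inside out, keeping these values for the variables that are still free.

All parameters of the statement $\exists^\infty N_\omega\,\varphi$ belong to $N_\omega'$. If it were false, there would be a counterexample $x$ in $N_\omega'\cap H(\chi)=N_\omega^*$, and this is refuted by $N_\omega^*$ itself.

For the quantifier $\exists^\infty\eta_j$, the parameters are the chain, members of $N_0'$, and $V_0,\eta_0,\ldots,V_{j-1},\eta_{j-1},V_j$. They belong to $M_{S_j}$, because $\eta_0<\cdots<\eta_j\subseteq M_{S_j}$. So the set of suitable values of $\eta_j$ belongs to $M_{S_j}$. This set has $M_{S_j}\cap\theta_j$ as a member, and is therefore unbounded in $\theta_j$. This proves the claim.

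\medskip
Consider the following game. In round $i<\omega$, player I plays $x_i\in H(\chi)$, and player II answers with a pair $(N_i,W_{i+1})$ such that $x_i\in N_i$. The answer is legal if there is a completable chain $\langle K_l:l<\omega\rangle$ with $K_l=N_l$ and $K_{l+1}\rest k=W_{l+1}$ for all $l\le i$. Player II wins by making a legal move in every round.

\begin{claim}
Player II has a winning strategy $\tau$.
\end{claim}
The game is closed for II, so it is determined. It belongs to $N_0'$, so if I had a winning strategy there would be one in $N_0'$. Let II play $(N_i^*,N_{i+1}^*\rest k)$ in round $i$ against this strategy. By induction, the position before round $i$ belongs to $N_i'$, so $x_i\in N_i'\cap H(\chi)=N_i^*$. By Claim \ref{claim:complete} all of II's moves are legal, a contradiction.

\begin{claim}\label{claim:copies}
There are good frames $\NN^n=(\langle N^n_i:i<\omega\rangle,\eta^n,N^n_\omega)$, $n<\omega$, and a function $\pi:\lambda\to\omega$ such that for all $n<m$:
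\begin{itemize}
\item[(a)] for each $i\in\{1,\ldots,k\}\cup\{\omega\}$ there is $l<i$ with $N_i^n\rest k\subseteq N_l^m\subseteq N_i^n$;
\item[(b)] $\pi\in N_0^n$, and $\pi(y')\ge n$ for each $y'\in(N_1^n\rest k)\cap\bigcap(F\cap N_0^n)$;
\item[(c)] for each $j<p$ there is $l<\omega$ with
$$(N_\omega^n\rest k)\cap\eta^n(S_j)\subseteq N_l^m\qquad\text{and}\qquad N_l^m\cap\theta_j\subseteq\eta^n(S_j).$$
\end{itemize}
\end{claim}
We run countably many plays in which II follows $\tau$, and write $(N_i^n,W_{i+1}^n)$ for II's moves in play $n$. To \emph{feed} $x$ to a play is to run one more round of it, with $x$ as the move of I.

\emph{Step 1: round $0$.} Let $(N(x),W(x))$ be the answer of $\tau$ to the first move $x$. The sets $\{x:z\in N(x)\}$, for $z\in H(\chi)$, have the finite intersection property. Let $U$ be an ultrafilter on $H(\chi)$ containing them all. Since $|W(x)|\le k+1$, we can choose points $y_0(x),\ldots,y_k(x)$ of $\bigcap(F\cap N(x))$ which include every member of $W(x)\cap\bigcap(F\cap N(x))$.

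For $r\le k$, the image of $U$ under $y_r$ is an ultrafilter on $\lambda$ extending $F$, so it is not countably complete. Hence there is $\pi_r:\lambda\to\omega$ such that $\{x:\pi_r(y_r(x))\ge n\}\in U$ for every $n$. Let $\pi=\max_{r\le k}\pi_r$. By recursion on $n$, choose the first move $x$ of play $n$ so that $N(x)$ contains $\pi$ and $W_1^0,\ldots,W_1^{n-1}$, and $\pi(y_r(x))\ge n$ for all $r\le k$. This is possible because each of these finitely many requirements holds on a set in $U$.

\emph{Step 2: rounds $1,\ldots,k$.} Suppose that $1\le i\le k$ and round $i-1$ is complete in all plays. By recursion on $n$, feed to play $n$ the pair consisting of $\langle N_{i-1}^m:m<\omega\rangle$ and $\langle W_{i+1}^m:m<n\rangle$. After Steps 1 and 2 we have
$$W_i^n\subseteq N_{i-1}^m\subseteq N_i^n\qquad\text{for }1\le i\le k\text{ and }n<m.$$

\emph{Step 3: completing the chains.} We treat the plays in order. When the turn of play $n$ comes, it will have had only finitely many rounds. Stop it, and let $\langle N_i^n:i<\omega\rangle$ be a completable chain witnessing that its last move was legal. In particular $W_i^n=N_i^n\rest k$ for $1\le i\le k+1$, which gives (b), and (a) for finite $i$.

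Now go through the quantifiers of $(\dagger)$ for this chain. For $j=0,\ldots,p-1$ in turn, take a witness $V_j^n$ and feed it to every play $m>n$. The countably many models obtained in response have union bounded in $\theta_j$, so we can take the witness $\eta_j^n$ above their intersections with $\theta_j$. Finally take witnesses $\eta^n$ and $W_\omega^n$, and feed $W_\omega^n$ to every play $m>n$. This adds $p+1$ rounds to each later play.

\emph{Step 4: the top models.} All chains are now defined. For each $n$, use the last quantifier of $(\dagger)$ to choose $N_\omega^n$ containing $\langle N_i^m:m,i<\omega\rangle$. Then $\NN^n$ is a good frame, $N_\omega^n\rest k=W_\omega^n$, $\eta^n(S_j)=\eta^n_j$ and $W_\omega^n\cap\eta_j^n=V_j^n$. The model produced in play $m$ by feeding $W_\omega^n$ witnesses (a) for $i=\omega$, and the model produced by feeding $V_j^n$ witnesses (c). The claim is proved.

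\medskip
The frames $\NN^n$ are good, so $B_k(\NN^n)\in P_k$ for all $n$. It remains to prove the following.

\begin{claim}
The sequence $\langle B_k(\NN^n):n<\omega\rangle$ is point-finite.
\end{claim}
Suppose that $y\in B_k(\NN^n)$ for all $n$ in an infinite set $I$. Recall that $N_0^n\rest k$ is the same finite set $W_0$ for all $n$. Shrinking $I$, we may assume that the witnesses $f,\theta$ and the clause that applies do not depend on $n\in I$, and likewise for $i$ in clause (A) and for $S,h$ in clause (C). Put $\nu=f(y)$, and fix $n<m$ in $I$.

In case (A), some $w\in N_i^n\rest k$ is an obstruction to $(y,\nu,\theta)$ in $N_i^n$. By (a) and ($*$), $w$ is an obstruction in $N_l^m$ for some $l<i$. But (A) for $\NN^m$ says that $N_l^m$ fits $(y,\nu,\theta)$.

In case (B), let $y'\in N_1^n\rest k$ be the witness for $\NN^n$. Like $y$, it belongs to $\bigcap(F\cap N_0^n)$. The fibers of $\pi$ belong to $N_0^n$, so $\pi(y)=\pi(y')\ge n$ by (b). This holds for every $n\in I$, which is impossible.

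In case (C), we have $S=S_j$ and $\theta=\theta_j$ for some $j<p$. Let $\beta$ be the witness for $\NN^n$, and take $l$ as in (c). Then $\beta\in N_l^m\cap\theta$. Since $N_l^m$ fits $(y,\nu,\theta)$, we have $\beta<\nu$. Let $\gamma$ be the least member of $h(y)$ above $\beta$. As $h,\beta\in N_l^m$, we get $\gamma\in N_l^m[y]\cap\nu\subseteq N_l^m$, and so $\gamma<\eta^n(S)$ by (c). This contradicts $h(y)\cap(\beta,\eta^n(S)]=\emptyset$, and finishes the proof of the theorem.
\end{proof}

\section{Sequential spaces in random extensions}

A space is sequential if every set containing the limits of its convergent sequences is closed. Fr\'echet spaces are sequential. The upper bounds in \cite{DJSSW,U} are proved by taking a limit of local witnesses along a countably complete ultrafilter. For sequential spaces a real-valued measure is enough.

\begin{theorem}\label{thm:random}
Let $\kappa$ be strongly compact, and let $V[G]$ be the extension by the measure algebra of $2^\kappa$. In $V[G]$, if $X$ is sequential and $x\in\overline{A}^\delta$, then $x\in\overline{B}^\delta$ for some $B\subseteq A$ with $|B|<\cc$. In particular, $t(X_\delta)\le\cc$.
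\end{theorem}
\begin{proof}
The extension preserves cardinals and satisfies $\cc=\kappa$. We may assume that $A=\{a_\alpha:\alpha<\lambda\}$ with $\lambda\ge\kappa$. Let $S=([\lambda]^{<\kappa})^V$. The following is obtained by Solovay's method \cite{So}, which we recall.

\begin{claim}
In $V[G]$ there is a countably additive probability measure $\mu$, defined on all subsets of $S$, such that $\mu(\{s:\alpha\in s\})=1$ for each $\alpha<\lambda$.
\end{claim}
Work in $V$. Let $m$ be the measure on the algebra, and let $U$ be a fine $\kappa$-complete ultrafilter on $S$. Every real function on $S$ is constant on a set in $U$; denote this constant by $\lim_U$. For a name $\dot Z$ for a subset of $S$, the map
$$b\mapsto{\textstyle\lim_U}\ m(b\wedge\|s\in\dot Z\|)$$
is finitely additive and bounded by $m$. It therefore has a Radon--Nikodym derivative $r_{\dot Z}$ with values in $[0,1]$, which we regard as a name for a real.

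If $b$ forces $\dot Z=\dot Z'$, then $r_{\dot Z}=r_{\dot Z'}$ almost everywhere on $b$. If $b$ forces that $\dot Z$ is the disjoint union of the sets $\dot Z_n$, then $r_{\dot Z}=\sum_n r_{\dot Z_n}$ almost everywhere on $b$, since $\lim_U$ commutes with countable sums. So $\mu(\dot Z^G)=r_{\dot Z}^G$ defines a countably additive measure. It gives every member of $U$ measure $1$, which proves the claim.

\medskip
Now work in $V[G]$, and suppose that there is no $B$ as in the statement. For each $s\in S$, choose closed sets $C_{s,0}\subseteq C_{s,1}\subseteq\cdots$ which omit $x$ and cover $\{a_\alpha:\alpha\in s\}$. Put
$$C_n=\{z\in X:\mu(\{s:z\in C_{s,n}\})\ge 1/2\}.$$
Clearly $x\notin C_n$. For each $\alpha$ the sets $\{s:a_\alpha\in C_{s,n}\}$ increase to a set of measure $1$, so $A\subseteq\bigcup_nC_n$.

Suppose that a sequence $\langle z_i:i<\omega\rangle$ in $C_n$ converges to $z$. The set of $s$ such that $z_i\in C_{s,n}$ for infinitely many $i$ has measure at least $1/2$, and $z\in C_{s,n}$ for each such $s$. So $z\in C_n$. Since $X$ is sequential, each $C_n$ is closed. Hence $x\notin\overline{A}^\delta$, a contradiction.
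\end{proof}

\begin{remark}
Large cardinals cannot be avoided here. If every Fr\'echet space satisfies $t(X_\delta)\le\cc$, then there is a weakly Mahlo cardinal below $\cc$ by Corollary \ref{cor:exact}, and $\Box(\kappa)$ fails for all regular $\kappa>\cc$ by \cite{CS}.
\end{remark}

\section{Fr\'echet $\alpha_2$-spaces}

A space is $\alpha_2$ if, given countably many nontrivial sequences converging to a point, some sequence converging to that point meets each of them in an infinite set. This is weaker than $\alpha_1$, which asks that the new sequence contain all but finitely many terms of each.

The next proof follows the pattern of Todorcevic's consistency proof for Rado's conjecture \cite{T}. Its second half adapts Sharma's game characterization of Fr\'echet $\alpha_2$-spaces \cite{Sh}, which Scheepers \cite{Sc} used to show that these spaces remain countably tight after countably closed forcing.

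\begin{theorem}\label{thm:alpha2}
Let $\kappa$ be strongly compact and let $G$ be generic for $\Col(\omega_1,{<}\kappa)$. In $V[G]$, every Fr\'echet $\alpha_2$-space satisfies $t(X_\delta)\le\omega_1$.
\end{theorem}
\begin{proof}
Work in $V[G]$, where $\kappa=\omega_2$. Let $A\subseteq X$, and suppose that $x\notin\overline{B}^\delta$ for all $B\subseteq A$ of size at most $\omega_1$. We show that $x\notin\overline{A}^\delta$. We may identify $A$ with a cardinal $\lambda\ge\kappa$. Let $\mathcal{I}$ be the family of countably infinite subsets of $A$ converging to $x$, and call a subset of $A$ \emph{thin} if it includes no member of $\mathcal{I}$. As $X$ is Fr\'echet, $x\notin\overline{B}^\delta$ holds exactly when $B$ is a countable union of thin sets.

\begin{claim}
Some countably closed poset $Q$ adds a function $\phi:A\to\omega$ which is not constant on any member of $\mathcal{I}$.
\end{claim}
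In $V$, let $j:V\to M$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $[\lambda]^{<\kappa}$. Then $M$ is closed under countable sequences, and there is $s\in M$ with $j[\lambda]\subseteq s\subseteq j(\lambda)$ and $|s|^M<j(\kappa)$. The poset $Q=\Col(\omega_1,[\kappa,j(\kappa)))$ is countably closed in $V[G]$. If $H$ is $Q$-generic over $V[G]$, then $j$ extends to $j:V[G]\to M[G][H]$, and $|s|\le\omega_1$ in $M[G][H]$. By elementarity there is $\psi:s\to\omega$ which is not constant on any member of $j(\mathcal{I})$ included in $s$. Since $j(a)=j[a]\subseteq s$ for every $a\in\mathcal{I}$, the function $\phi(\alpha)=\psi(j(\alpha))$ is as claimed.

\medskip
Fix a name $\dot\phi$ for such a function. For $q\in Q$ and $k<\omega$, let $A(q,k)$ be the set of $\alpha\in A$ such that some extension of $q$ forces $\dot\phi(\alpha)=k$. These sets shrink as $q$ is extended, and $A=\bigcup_kA(q,k)$ for every $q$. If for each $k$ the set of $q$ with $A(q,k)$ thin is dense, then countable closure gives a single $q$ for which all $A(q,k)$ are thin, and we are done.

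Otherwise, fix $k$ and $q_\emptyset$ such that $A(q,k)$ is not thin for any $q\le q_\emptyset$. By recursion on $t\in\omega^{<\omega}$, choose $a_t=\{\alpha_{t^\frown n}:n<\omega\}\in\mathcal{I}$ included in $A(q_t,k)$, and conditions $q_{t^\frown n}\le q_t$ forcing $\dot\phi(\alpha_{t^\frown n})=k$. By the $\alpha_2$ property, some $a\in\mathcal{I}$ meets every $a_t$ in an infinite set. So there is $b\in\omega^\omega$ such that the points $\alpha_{b\rest n}$, $n\ge1$, are distinct members of $a$. These points form a member of $\mathcal{I}$, and a lower bound of the conditions $q_{b\rest n}$ forces that $\dot\phi$ is constant on it. This is a contradiction.
\end{proof}

\begin{remark}
By Theorem \ref{thm:alpha2}, the spaces of Corollaries \ref{cor:zfc} and \ref{cor:exact} cannot in general be taken to be $\alpha_2$. We do not know whether $\mathsf{PFA}$ implies the conclusion of Theorem \ref{thm:alpha2}. We also do not have an exact description of the supremum of $t(X_\delta)$ over Fr\'echet spaces when some cardinal $\le\cc$ is diagonally reflecting.
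\end{remark}

\end{document}
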